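\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Exl}[Thm]{Example}
\newtheorem{Prob}[Thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\mdim}{\operatorname{mdim}}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Minimal systems on locally compact spaces]{Mean Dimension and Classifiability for Minimal Systems on Locally Compact Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
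\begin{abstract}
We show that the crossed product by a minimal homeomorphism, or a minimal partial automorphism, of a second countable locally compact Hausdorff space without isolated points has finite nuclear dimension if and only if the system has the small boundary property with respect to its invariant Radon measures. The radius of comparison is at most half of a suitably normalized mean dimension, with equality for partial automorphisms of compact spaces. This extends the known results for homeomorphisms of compact spaces.
\end{abstract}
\maketitle

\section{Introduction}

The Elliott invariant classifies simple separable non-elementary $C^*$-algebras which satisfy the UCT and have finite nuclear dimension. For nuclear algebras the last condition is equivalent to absorption of the Jiang--Su algebra $\cZ$, whether or not there is a unit \cite{Tik,CETWW,CE1}. Crossed products of commutative $C^*$-algebras by $\Z$ are nuclear and satisfy the UCT, so for them the following problem remains.

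\begin{Prob}\label{prob}
Let $\theta$ be a minimal homeomorphism, or more generally a minimal partial automorphism, of a second countable locally compact Hausdorff space $X$. Find a condition on the dynamics which is necessary and sufficient for $C_0(X)\rtimes_\theta\Z$ to have finite nuclear dimension.
\end{Prob}

For homeomorphisms of compact spaces the problem has a long history. Toms and Winter \cite{TW} treated finite dimensional spaces. Giol and Kerr \cite{GK} found systems of positive mean dimension whose crossed products are not $\cZ$-stable, and Phillips and Toms conjectured that the radius of comparison is always half of the mean dimension. Elliott and Niu \cite{EN} proved $\cZ$-stability in mean dimension zero, which by Lindenstrauss \cite{Lin} is the same as the small boundary property. Niu \cite{Niu} proved the upper bound in the conjecture. The lower bound, and with it the necessity of mean dimension zero, was obtained recently in \cite{OAI}.

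Less is known when $X$ is not compact or $\theta$ is not defined everywhere. If $X$ is finite dimensional, the nuclear dimension is finite by Hirshberg and Wu \cite{HW} for homeomorphisms, and by Geffen \cite{Gef} for minimal partial automorphisms. We know of no general result without a bound on $\dim X$. Passing to the one-point compactification does not help. It is not minimal, and it can have zero entropy and zero mean dimension while the crossed product fails to be $\cZ$-stable (Example~\ref{ex}). The reason is that the traces on $C_0(X)\rtimes\Z$ come from invariant Radon measures, and these may all be infinite.

We therefore measure dimension per unit of mass, and not per unit of time. A nonzero function $\varphi\in C_c(X)_+$ normalizes the invariant measures, and gives a mean dimension $\mdim(\theta,\varphi)$ and a radius of comparison $\rc(A,\varphi)$. With these we solve Problem~\ref{prob}.

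\begin{Thm}\label{main}
Let $\theta$ be a minimal partial automorphism of a second countable locally compact Hausdorff space $X$ without isolated points, let $A=C_0(X)\rtimes_\theta\Z$, and let $0\ne\varphi\in C_c(X)_+$. The following are equivalent.
\begin{enumerate}
\item $\mdim(\theta,\varphi)=0$.
\item $\theta$ has the small boundary property.
\item $A$ has strict comparison.
\item $A$ is $\cZ$-stable.
\item $A$ has finite nuclear dimension.
\end{enumerate}
In this case the nuclear dimension is at most one. Moreover,
\[\rc(A,\varphi)\le\tfrac12\mdim(\theta,\varphi)\]
always holds, with equality when $X$ is compact and $\varphi=1$.
\end{Thm}

Section~\ref{s:pre} contains the definitions and the results that we quote.

In Section~\ref{s:runs} we restrict $\theta$ to compact parts of its domain. As in \cite{Gef}, this produces bounded orbits. We show that sums along these orbits detect the invariant measures.

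Section~\ref{s:rc} proves the upper bound for the radius of comparison, and Section~\ref{s:zero} deduces $\cZ$-stability in mean dimension zero. The arguments in these two sections do not use \cite{OAI}.

In Section~\ref{s:glob} we attach a minimal homeomorphism of a compact space to each system in a class which includes all those on compact spaces. This gives the Phillips--Toms formula for partial automorphisms of compact spaces.

In Section~\ref{s:circle} we show that a circle extension of an arbitrary system is equivalent to one in that class, and prove that $\cZ$-stability forces mean dimension zero. Here we use the preprints \cite{OAI,Vac} and a theorem of Szab\'o and Wouters \cite{SW}.

We expect the equality in Theorem~\ref{main} to hold for non-compact $X$ as well, but we do not prove it. In that case we only show that the two sides vanish together.

\section{Preliminaries}\label{s:pre}

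Our reference for partial crossed products is \cite{Ex}.

\begin{Def}
A \emph{partial automorphism} of $X$ is a homeomorphism $\theta\colon U\to V$ between open subsets of $X$. We write $U_j$ for the domain of $\theta^j$, $j\in\Z$. It is \emph{minimal} if every orbit $\{\theta^jx: x\in U_j\}$ is dense. A \emph{minimal system} $(X,\theta)$ is a minimal partial automorphism of a nonempty second countable locally compact Hausdorff space without isolated points. It is \emph{classical} if $X$ is compact and $U=V=X$.
\end{Def}

\begin{Rmk}\label{r:basic}
In a minimal system every orbit meets every nonempty open set in infinitely many points. So there are no periodic points, and each orbit is ordered like an infinite interval of $\Z$. The set $X\setminus U_j$ meets each orbit in at most $|j|$ points, hence has empty interior. In particular, $U$ is compact only if the system is classical.
\end{Rmk}

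We identify $A=C_0(X)\rtimes_\theta\Z$ with the $C^*$-algebra of the \'etale equivalence relation $R=\bigsqcup_j\{(\theta^jx,x):x\in U_j\}$. It is simple, separable and nuclear. An element $a\in C_c(R)$ is a kernel $a(y,x)$, which acts as a matrix on $\ell^2$ of each orbit. The conditional expectation onto $C_0(X)$ is $E(a)(x)=a(x,x)$.

A Radon measure $\mu$ on $X$ is \emph{invariant} if $\mu(\theta B)=\mu(B)$ for all Borel sets $B\subseteq U$. Since $R$ is principal, the densely finite lower semicontinuous traces on $A$ are the maps $\tau_\mu=\mu\circ E$. We use their unnormalized extensions to matrices, and put $d_\mu(a)=\lim_n\tau_\mu(a^{1/n})$. For $0\ne\varphi\in C_c(X)_+$, let $M_\varphi$ be the set of invariant measures with $\mu(\varphi)=1$. It is nonempty and vaguely compact, and any two such normalizations are comparable (see Lemma~\ref{l:count}).

\begin{Def}\label{d:mdim}
An open cover $\mathcal W=(W_0,\dots,W_N)$ of $X$ is \emph{admissible} if $X\setminus W_0$ is compact. We write $\psi\prec\mathcal W$ if $\psi=(\psi_0,\dots,\psi_N)$ is a continuous partition of unity with $\supp\psi_i\subseteq W_i$ and $\psi_1,\dots,\psi_N\in C_c(X)$. Put $\ord_\psi(x)=|\{i:x\in\supp\psi_i\}|-1$. This function is upper semicontinuous and compactly supported. Define
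\[\mdim(\theta,\varphi)=\sup_{\mathcal W}\ \inf_{\psi\prec\mathcal W}\ \sup_{\mu\in M_\varphi}\mu(\ord_\psi).\]
We say that $\theta$ has the \emph{small boundary property} if $X$ has a base of open sets whose boundaries are null for every invariant Radon measure.
\end{Def}

For a classical system, $\mdim(\theta,1)$ is Meyerovitch's dynamical dimension, which equals the usual mean dimension by \cite[Theorem~9.2]{Mey}.

\begin{Def}[cf.\ \cite{BRTTW}]
The \emph{radius of comparison} $\rc(A,\varphi)$ is the infimum of the $r>0$ with the following property: if $a,b\in M_\infty(A)_+$ and $d_\mu(a)+r\le d_\mu(b)$ for all $\mu\in M_\varphi$, then $a\precsim b$.
\end{Def}

Quasitraces on $A$ are traces, by exactness. So $\rc(A,1)$ is the usual radius of comparison when $X$ is compact. In general, $\rc(A,\varphi)=0$ means that $A$ has strict comparison, or equivalently that its Cuntz semigroup is almost unperforated \cite{ERS}.

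\begin{Rmk}\label{r:ped}
Let $B$ be a simple $C^*$-algebra and $c$ a nonzero positive element of its Pedersen ideal. Every $a$ in that ideal is a finite sum of elements $xcy$, and $|\tau(xcyw)|\le\|x\|\|y\|\|w\|\tau(c)$ for every trace $\tau$. Thus, to estimate $\tau(aw)$ uniformly over contractions $w$ and over traces with $\tau(c)$ bounded, we may take $x,y$ in any dense subset. In particular $\mu\mapsto\tau_\mu(a)$ is continuous on $M_\varphi$ for $a$ in the Pedersen ideal of $A$.
\end{Rmk}

\begin{Prop}\label{p:cuntz}
Let $a,b$ be positive and $\varepsilon,\delta>0$.
\begin{enumerate}
\item If $x\le y$ are self-adjoint, then $(x-\delta)_+\precsim(y-\delta)_+$. If $x,y$ are self-adjoint and $\|x-y\|\le\delta$, then $(x-t-\delta)_+\precsim(y-t)_+$ for $t\ge0$.
\item $(x^*x-\delta)_+\sim(xx^*-\delta)_+$ and $(a+b-\delta)_+\precsim(a-\delta)_+\oplus b$.
\item If $d_\mu(a)+r\le d_\mu(b)$ on $M_\varphi$ and $r'<r$, then $d_\mu((a-\varepsilon)_+)+r'<d_\mu((b-\delta)_+)$ on $M_\varphi$ for all small enough $\delta$.
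\end{enumerate}
\end{Prop}

\begin{proof}
The first two parts are standard, see \cite[Section~1]{Phi}. For (3), take a continuous $g\colon\R\to[0,1]$ which is $0$ on $(-\infty,\varepsilon/2]$ and $1$ on $[\varepsilon,\infty)$. Then $\tau_\mu(g(a))$ is finite, continuous in $\mu$, and lies between $d_\mu((a-\varepsilon)_+)$ and $d_\mu(a)$. The lower semicontinuous functions $d_\mu((b-\delta)_+)$ increase to $d_\mu(b)$, and $M_\varphi$ is compact.
\end{proof}

\begin{Thm}\label{t:reg}
Let $B$ be simple, separable, nuclear and non-elementary.
\begin{enumerate}
\item \cite{Tik,RT} Suppose that $B$ is stably finite and has locally finite nuclear dimension and strict comparison. Suppose also that there is $N$ such that for all $a\in M_\infty(B)_+$, $k\ge1$ and $\varepsilon>0$, some Cuntz class $x$ satisfies $kx\le[a]$ and $[(a-\varepsilon)_+]\le N(k+1)x$. Then $B$ is $\cZ$-stable.
\item \cite{Tik,CETWW,CE1} $B$ is $\cZ$-stable if and only if its nuclear dimension is finite, and then this dimension is at most one.
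\item \cite{Ror} If $B$ is $\cZ$-stable, it has strict comparison.
\end{enumerate}
\end{Thm}

\begin{Thm}[\cite{Lin,EN,Niu,OAI}]\label{t:class}
For a classical system $(Y,S)$ we have $\rc(C(Y)\rtimes_S\Z,1)=\frac12\mdim(S,1)$, and conditions (1)--(5) of Theorem~\ref{main} are equivalent.
\end{Thm}

In Section~\ref{s:circle} we need property $\Gamma$ in the form suited to non-unital algebras \cite{CE2,SW}. We write it in terms of sequences.

\begin{Def}\label{d:gamma}
Let $B$ be simple and separable, and let $T\neq\emptyset$ be a compact base for its cone of densely finite lower semicontinuous traces. We say that $B$ has \emph{property $\Gamma$} if for every $k$ there are positive contractions $p_{i,n}\in B$, for $1\le i\le k$ and $n\ge1$, such that $\|[p_{i,n},a]\|\to0$ for all $a\in B$, and
\[\sup_{\tau\in T}\Big|\tau(ap_{i,n})-\tfrac1k\tau(a)\Big|\to0,\qquad \sup_{\tau\in T}\Big|\tau(ap_{i,n}p_{j,n})-\tfrac{\delta_{ij}}k\tau(a)\Big|\to0\]
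for all $a$ in the Pedersen ideal. An automorphism $\alpha$ has \emph{equivariant property $\Gamma$} if we can also arrange that $\|(\alpha(p_{i,n})-p_{i,n})a\|\to0$ for all $a\in B$.
\end{Def}

Property $\Gamma$ does not depend on $T$ and is invariant under stable isomorphism. Indeed, for $B\otimes\mathcal K$ one uses $p_{i,n}\otimes1_n$, and for a hereditary subalgebra with approximate unit $(e_n)$ one uses $e_np_{i,n}e_n$. For unital $B$ it is uniform property $\Gamma$, since tracially central sequences lift to central ones \cite{KR}. In the equivariant case the sequences represent the invariant projections required in \cite{SW}.

\begin{Thm}[\cite{Vac}]\label{t:vac}
The crossed product of a classical system has property $\Gamma$.
\end{Thm}

\begin{Thm}[\cite{SW}]\label{t:sw}
Let $B$ be simple, separable, nuclear, stably finite and $\cZ$-stable. If $\alpha\in\operatorname{Aut}(B)$ has equivariant property $\Gamma$, then $\alpha$ is cocycle conjugate to $\alpha\otimes\mathrm{id}_{\cZ}$. In particular $B\rtimes_\alpha\Z$ is $\cZ$-stable.
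\end{Thm}

\section{Restrictions with bounded orbits}\label{s:runs}

In view of Theorem~\ref{t:class}, from now on $(X,\theta)$ is a minimal system which is not classical. We write $A=C_0(X)\rtimes_\theta\Z$ and fix $0\ne\varphi\in C_c(X)_+$.

\begin{Def}
For $C\subseteq U$, a \emph{$C$-run} is an orbit of $\theta|_C$, that is, a class of the equivalence relation on $X$ generated by $x\sim\theta x$ for $x\in C$. For a finite set $I$ and a function $h$ we write $h[I]=\sum_{x\in I}h(x)$.
\end{Def}

The next lemma and its corollary follow the proof of \cite[Theorem~7.5]{Gef}.

\begin{Lem}\label{l:bdd}
If $C\subseteq U$ is compact, the $C$-runs have bounded length.
\end{Lem}

\begin{proof}
Otherwise the compact sets $\{x:\theta^jx\text{ is defined and lies in }C\text{ for }|j|\le n\}$ are all nonempty. A point in their intersection has its dense orbit inside $C$. Then $U=X=C$ is compact, contrary to Remark~\ref{r:basic}.
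\end{proof}

For open $\Omega\subseteq U$, let $A_\Omega\subseteq A$ be the crossed product by $\theta|_\Omega$. If $\Omega$ is relatively compact in $U$, all orbits of $\theta|_\Omega$ are finite and free. The irreducible representations of $A_\Omega$ are then those on $\ell^2(I)$, for $I$ an $\Omega$-run.

\begin{Cor}\label{c:ash}
$A$ is a direct limit of subhomogeneous algebras. In particular it is stably finite and has locally finite nuclear dimension.
\end{Cor}

\begin{proof}
Exhaust $U$ by relatively compact open sets $\Omega_m$. Then $A=\varinjlim A_{\Omega_m}$ by \cite[Lemma~3.4]{Gef}. The last assertion follows from \cite{NW}.
\end{proof}

We will often use the following fact. If $f,g\ge0$ are Borel functions and $f[I]\le g[I]$ for all $C$-runs $I$, where $C$ is a Borel set with runs of bounded length, then $\mu(f)\le\mu(g)$ for every invariant $\mu$. To see this, integrate over the set of first points of runs.

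\begin{Lem}\label{l:count}
Let $K\subseteq X$ be compact.
\begin{enumerate}
\item There are $c>0$ and a compact $C\subseteq U$ such that $|I\cap K|\le c\,\varphi[I]$ for every $C$-run $I$. Hence $\mu(K)\le c\,\mu(\varphi)$ for every invariant $\mu$.
\item For every $L$ there is a compact $C\subseteq U$ such that $\varphi[I]\ge L$ for every $C$-run $I$ which meets $K$.
\item $M_\varphi$ is nonempty and vaguely compact. The sets $X\setminus U_j$ are null for all invariant measures.
\item Let $h$ be bounded, upper semicontinuous and compactly supported, with $\mu(h)<0$ for all $\mu\in M_\varphi$. Then there is a compact $C\subseteq U$ such that $h[I]\le0$ for every $C$-run $I$.
\end{enumerate}
In (1), (2) and (4), any larger compact subset of $U$ works as well.
\end{Lem}

\begin{proof}
Let $O=\{\varphi>\|\varphi\|/2\}$ and $n\ge1$. Each point has a compact neighbourhood which is mapped into $O$ by $n$ different powers of $\theta$. Cover $K$ by finitely many of these neighbourhoods, and let $C$ contain all the steps used to reach $O$. Taking $n=1$ gives (1), and taking $n$ large gives (2).

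By (1), $M_\varphi$ is vaguely compact. A run has at most one point outside $U$, so (2) gives $\mu(K\setminus U)\le\mu(\varphi)/L$ for every $L$. The same holds for $V$, and then each $X\setminus U_j$ is null.

Let $(C_m)$ be increasing compact sets whose interiors exhaust $U$, and let $I_m$ be $C_m$-runs with $\varphi[I_m]>0$. Let $\nu_m$ be the counting measure on $I_m$ divided by $\varphi[I_m]$. By (1), a subsequence converges vaguely to some $\mu$ with $\mu(\varphi)=1$. For $f\in C_c(V)$ we have $\nu_m(f\circ\theta)=\nu_m(f)$ for large $m$, so $\mu\in M_\varphi$. This completes (3). If (4) failed, we could choose $I_m$ with $h[I_m]>0$, and then $\varphi[I_m]>0$ for large $m$ by (1). Upper semicontinuity would give $\mu(h)\ge0$, a contradiction.
\end{proof}

Given $e\in C_c(U,[0,1])$, we define a symmetric kernel on $R$, also denoted by $e$, by
\[e(x,x)=1,\qquad e(\theta^jx,x)=e(x)e(\theta x)\cdots e(\theta^{j-1}x)\quad(j\ge1).\]
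Then $e(y,x)>0$ exactly when $x$ and $y$ lie in one $\{e>0\}$-run. For $j\ne0$ the function $x\mapsto e(\theta^jx,x)$ belongs to $C_c(U_j)$, and it vanishes identically for large $|j|$ by Lemma~\ref{l:bdd}. Expressions containing this factor are understood to be zero outside $U_j$. The formula in the next proof goes back to \cite{Lin}.

\begin{Lem}\label{l:sigma}
For every continuous $h\colon X\to\R$ and compact $C\subseteq U$ there is $\sigma\in C_c(X,\R)$ with $\sigma(\theta x)=\sigma(x)+h(x)$ for $x\in C$.
\end{Lem}

\begin{proof}
Take $e=1$ on $C$ and $\sigma(x)=\sum_{j\ge1}e(\theta^{-j}x,x)h(\theta^{-j}x)$. Then $\sigma(\theta x)=e(x)(\sigma(x)+h(x))$ on $U$.
\end{proof}

\begin{Prop}\label{p:sbp}
$\mdim(\theta,\varphi)=0$ if and only if $\theta$ has the small boundary property.
\end{Prop}

\begin{proof}
Assume $\mdim(\theta,\varphi)=0$, and let $K_0\subseteq O_0$ with $K_0$ compact and $O_0$ open. Given $K_n\subseteq O_n$, choose $\psi\prec(X\setminus K_n,O_n)$ with $\mu(\ord_\psi)<2^{-n}$ on $M_\varphi$. Put $K_{n+1}=\{\psi_1\ge2/3\}$ and $O_{n+1}=\{\psi_1>1/3\}$. Then $K_n\subseteq\operatorname{int}K_{n+1}$, $\overline{O_{n+1}}\subseteq O_n$ and $\mu(O_{n+1}\setminus K_{n+1})<2^{-n}$. The open set $\bigcup_nK_n$ lies between $K_0$ and $O_0$. Its boundary lies in every $O_n\setminus K_n$, so it is null.

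Conversely, let $\mathcal W$ be admissible. The small boundary property gives relatively compact open sets $O_1,\dots,O_N$ with null boundaries which cover $X\setminus W_0$ and satisfy $\overline{O_i}\subseteq W_i$. Since $M_\varphi$ is compact, the union of their boundaries has a compact neighbourhood $Z$ of uniformly small measure. Take $f_i\in C_c(W_i,[0,1])$ equal to $1$ on $\overline{O_i}$ and supported in $O_i\cup Z$. Put $\psi_i=f_i\prod_{j<i}(1-f_j)$ for $i\ge1$, and $\psi_0=\prod_j(1-f_j)$. Then $\psi\prec\mathcal W$ and $\ord_\psi\le N1_Z$.
\end{proof}

\section{Systems of finite mean dimension}\label{s:rc}

Comparison theorems for subhomogeneous algebras rest on general position \cite{Tom}. Here it is enough to make one generic choice in a finite dimensional space of polynomials. Polynomial perturbations of partitions of unity are used in a similar way for the embedding problem in \cite{GL}. A run may spend most of its time far out in $X$, and the kernel below is designed so that each such excursion contributes only one parameter.

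\begin{Thm}\label{t:rc}
$\rc(A,\varphi)\le\frac12\mdim(\theta,\varphi)$.
\end{Thm}

\begin{proof}
Let $\frac12\mdim(\theta,\varphi)<r'<r$, and let $a,b\in M_p(A)_+$ satisfy $d_\mu(a)+r\le d_\mu(b)$ on $M_\varphi$. Fix $\varepsilon>0$. We show that $(a-4\varepsilon)_+\precsim b$. Choose $\delta\in(0,\varepsilon)$ with
\begin{equation}\label{e:gap}
d_\mu((a-\varepsilon)_+)+r'<d_\mu((b-3\delta)_+)\qquad(\mu\in M_\varphi).
\end{equation}

\emph{Step 1: approximation.} Take self-adjoint $a',b'\in M_p(C_c(R))$ within $\delta/2$ of $a,b$. Put $a'_j(x)=a'(\theta^jx,x)$, and define $b'_j$ likewise. Let $S\subseteq R$ be a compact symmetric neighbourhood of the supports of $a'$ and $b'$, and let $K_0$ be its projection to $X$. Put $W_0=X\setminus K_0$. Cover $K_0$ by small open sets $W_1,\dots,W_N$ and pick $w_i\in W_i$. Choose $\psi\prec\mathcal W$ such that
\[\eta:=r'-\tfrac12\sup_{\mu\in M_\varphi}\mu(\ord_\psi)>0.\]
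Let $\tilde a$ be the self-adjoint part of the kernel $(\theta^jx,x)\mapsto\sum_{i\ge1}\psi_i(x)a'_j(w_i)$, and define $\tilde b$ likewise. If the $W_i$ are small enough, then whatever $\psi$ is, $\tilde a$ and $\tilde b$ are supported in $S$ and lie within $\delta$ of $a$ and $b$.

Write $\Psi=(\psi_1,\dots,\psi_N)$ and $K=\supp\Psi$. Call $x$ \emph{visible} if $\Psi(x)\ne0$. All points of $K_0$ are visible. So $\tilde a(y,x)$ and $\tilde b(y,x)$ vanish unless $x$ and $y$ are both visible. For $y=\theta^jx$ they are linear functions of $(\Psi(x),\Psi(y))$ whose coefficients depend only on $j$.

\emph{Step 2: choice of runs.} Take continuous $g_1,g_2\colon\R\to[0,1]$ such that $g_1$ is $0$ on $(-\infty,2\varepsilon]$ and $1$ on $[3\varepsilon,\infty)$, while $g_2$ is $0$ on $(-\infty,\delta]$ and $1$ on $[2\delta,\infty)$. By Proposition~\ref{p:cuntz}(1) and \eqref{e:gap}, $\tau_\mu(g_1(\tilde a))+r'<\tau_\mu(g_2(\tilde b))$ on $M_\varphi$. Hence Lemma~\ref{l:count}(4) applies to
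\[h=\tfrac12\ord_\psi+\eta\varphi+\Tr E(g_1(\tilde a))-\Tr E(g_2(\tilde b)).\]
Choose a compact $C\subseteq U$ such that
\begin{itemize}
\item the two points of any pair in $S$ lie in one $C$-run;
\item $h[I]\le0$ for every $C$-run $I$;
\item $\eta\,\varphi[I]\ge1$ for every $C$-run $I$ which meets $K$.
\end{itemize}
Take $e\in C_c(U,[0,1])$ equal to $1$ on $C$, and put $\Omega=\{e>0\}$. Let $m$ bound the length of the $\Omega$-runs. Define a continuous compactly supported map by
\[\omega(x)=\big(e(\theta^jx,x)\Psi(\theta^jx)\big)_{|j|<m}\in\R^{(2m-1)N}.\]
Let $\mathcal P$ be the real vector space of tuples $P=(P_j)_{|j|<m}$ of $M_p$-valued polynomials on $\R^{(2m-1)N}$ of degree at most $m$ with $P_j(0)=0$. Each $P$ gives an element $v_P\in M_p(A_\Omega)$, namely
\[v_P(\theta^jx,x)=e(\theta^jx,x)P_j(\omega(x)).\]

\emph{Step 3: counting parameters.} Let $I$ be an $\Omega$-run whose set of visible points $J=\{x_1<\dots<x_k\}$ is nonempty, and write $x_i=\theta^{t_i}x_1$. The \emph{type} of $I$ consists of the integers $t_i$, the sets $\{l:\psi_l(x_i)>0\}$, and the set of $i$ with $e(x_{i+1},x_i)<1$. There are finitely many types. The \emph{parameter} of $I$ consists of the vectors $\psi(x_i)$ and those numbers $e(x_{i+1},x_i)$ which are less than $1$. It lies in a product $Q$ of open simplices and open intervals determined by the type.

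If $e(x_{i+1},x_i)<1$, then $x_i$ and $x_{i+1}$ lie in different $C$-runs, and both runs meet $K$. Therefore
\begin{equation}\label{e:dim}
\dim Q\le\ord_\psi[I]+\eta\,\varphi[I].
\end{equation}
The compressions of $\tilde a$, $\tilde b$ and $v_P$ to $\ell^2(J)\otimes\mathbb C^p$ are given by polynomials in the parameter. We use these polynomials to define the three matrices on all of $Q$.

At any point of $Q$, the nonzero blocks of $\omega(x_i)$ are exactly those with indices $t_l-t_i$, $1\le l\le k$. So $0,\omega(x_1),\dots,\omega(x_k)$ are distinct. Polynomials of degree at most $m$ interpolate at $m+1$ points, and all the weights $e(x_l,x_i)$ are positive. It follows that, at every point of $Q$, the compression of $v_P$ is a linear function of $P$ onto $M_{kp}$.

Let $F$ be the spectral subspace of the matrix of $\tilde a$ for $[3\varepsilon,\infty)$, and let $G$ be that of $\tilde b$ for $(\delta,\infty)$. At the parameter of $I$ we have
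\[\dim F\le\Tr E(g_1(\tilde a))[I],\qquad\dim G\ge\Tr E(g_2(\tilde b))[I].\]
As $I$ is a union of $C$-runs, $h[I]\le0$. Together with \eqref{e:dim}, this shows that the parameter of $I$ belongs to the semialgebraic set
\[Q'=\{2(\dim G-\dim F)\ge\dim Q\}\subseteq Q.\]

\emph{Step 4: general position.} Consider the semialgebraic set of pairs in $Q'\times\mathcal P$ for which the map $F\to G$ obtained by compressing $v_P$ is not injective. If $F\neq0$, the non-injective linear maps $F\to G$ have real codimension $2(\dim G-\dim F+1)$, which exceeds $\dim Q$. If $F=0$ there are none. By the surjectivity in Step 3 and the fibre dimension inequality for semialgebraic sets \cite{BCR}, the projection of our set to $\mathcal P$ has positive codimension.

Choose $P$ outside these projections for all types, and put $v=v_P$ and $b_1=(\tilde b-\delta)_+$. Then
\[w=v^*b_1v+(3\varepsilon-\tilde a)_+\]
is an element of the unitization of $M_p(A_\Omega)$ which is injective on $\ell^2(I)\otimes\mathbb C^p$ for every $\Omega$-run $I$. Indeed, the kernel of the second summand is $F$ (or is zero, if $I$ has no visible points), and $b_1v$ is injective on $F$. The scalar part of $w$ is $3\varepsilon$. So $w$ is invertible in every irreducible representation, and hence $w\ge c$ for some $c>0$.

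Put $a_1=(\tilde a-3\varepsilon)_+$. Multiplying by $a_1^{1/2}$ on both sides gives $ca_1\le a_1^{1/2}v^*b_1va_1^{1/2}$. Thus $(a-4\varepsilon)_+\precsim a_1\precsim b_1\precsim b$.
\end{proof}

\section{Systems of mean dimension zero}\label{s:zero}

To pass from strict comparison to $\cZ$-stability we need elements whose rank is prescribed up to a constant factor. These exist in every system.

\begin{Lem}\label{l:rank}
For every $h\in C_c(X)_+$ there is $x\in M_\infty(A)_+$ such that $\frac13\mu(h)\le d_\mu(x)\le\mu(h)$ for all invariant $\mu$.
\end{Lem}

\begin{proof}
By taking direct sums we may assume that $0\ne h\le1$. Lemma~\ref{l:count}(2), with $h$ in place of $\varphi$, gives a compact $C$ such that $h[I]\ge6$ for every $C$-run meeting $\supp h$. Take $e\in C_c(U,[0,1])$ equal to $1$ on $C$, and put $\Omega=\{e>0\}$. Take $\sigma$ as in Lemma~\ref{l:sigma} for $h$ and $\supp e$. Let $\xi_n(y)$ be the length of $[\sigma(y),\sigma(y)+h(y)]\cap[2n,2n+1]$. Define $z\in C_c(R)$ by
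\[z(y,y')=e(y,y')\sum_{n\in\Z}\xi_n(y)\xi_n(y').\]

Let $I$ be an $\Omega$-run and $H=h[I]$. If $H=0$, then $z$ vanishes on $\ell^2(I)$. Otherwise $H\ge6$, and the intervals $[\sigma(y),\sigma(y)+h(y)]$, $y\in I$, tile an interval of length $H$. So the number $k$ of nonempty sets $J_n=\{y\in I:\xi_n(y)>0\}$ satisfies $(H-1)/2\le k\le(H+3)/2$.

Since $h\le1$, the sets $J_n$ are disjoint and follow each other along $I$, and $z$ is block diagonal with respect to them. Each block is nonzero. Within a block, the rows indexed by one $C$-run are proportional. At most $H/6$ of the $C$-runs in $I$ meet $\supp h$. Hence
\[H/3\le k\le\operatorname{rank}\big(z|_{\ell^2(I)}\big)\le k+H/6-1\le H.\]
Put $x=z^*z$ and $s=\lim_nE(x^{1/n})$, the limit being pointwise. Then $s[I]$ is the above rank and $d_\mu(x)=\mu(s)$. The claim follows by integration.
\end{proof}

\begin{Thm}\label{t:Z}
If $A$ has strict comparison, then $A$ is $\cZ$-stable. In particular this holds if $\mdim(\theta,\varphi)=0$.
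\end{Thm}

\begin{proof}
By Corollary~\ref{c:ash}, we only have to check the divisibility condition in Theorem~\ref{t:reg}(1). Let $a\in M_p(A)_+$, $k\ge1$ and $\varepsilon>0$, with $(a-\varepsilon)_+\ne0$. Take a self-adjoint $\tilde a\in M_p(C_c(R))$ within $\varepsilon/4$ of $a$. Take a continuous $g\colon\R\to[0,1]$ which is $0$ on $(-\infty,\varepsilon/4]$ and $1$ on $[\varepsilon/2,\infty)$. Then $h=\Tr E(g(\tilde a))$ is a nonzero element of $C_c(X)_+$, and
\[d_\mu((a-\varepsilon)_+)\le\mu(h)\le d_\mu(a).\]
Lemma~\ref{l:rank} gives $x$ with $\mu(h)/(6k)\le d_\mu(x)\le\mu(h)/(2k)$. As $\mu(h)$ is bounded away from zero on $M_\varphi$, strict comparison yields $k[x]\le[a]$ and $[(a-\varepsilon)_+]\le7k[x]$. The second statement follows from Theorem~\ref{t:rc}.
\end{proof}

\begin{Cor}
If $M_\varphi$ has only countably many extreme points, then $A$ is $\cZ$-stable.
\end{Cor}

\begin{proof}
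Fix a metric on $X$. All but countably many of the small spheres around a given point are null for every extreme point of $M_\varphi$. By Choquet's theorem they are null for all of $M_\varphi$. Now apply Proposition~\ref{p:sbp} and Theorem~\ref{t:Z}.
\end{proof}

\section{Almost compact systems}\label{s:glob}

\begin{Def}
The system $(X,\theta)$ is \emph{almost compact} if there is a compact $K\subseteq X$ such that $x\in K$ or $\theta x\in K$ for every $x\in U$.
\end{Def}

In this section we assume that $(X,\theta)$ is almost compact. Let $X^+$ be $X$ if this is compact, and its one-point compactification otherwise. The set $X_\infty=\bigcap_jU_j$ is dense, by Remark~\ref{r:basic} and Baire's theorem. Let $Y$ be the closure of $\{(\theta^jx)_{j\in\Z}:x\in X_\infty\}$ in $(X^+)^\Z$. Let $S$ be the shift on $Y$, and put $\pi(y)=y_0$. Write $X_n=U_n\cap U_{-n}$, and let $Z_n$ be the closed set $Y\setminus\pi^{-1}(X_n)$.

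\begin{Lem}\label{l:Y}
$(Y,S)$ is a classical system, and $\pi\colon Y\to X^+$ is onto and is one-to-one over $X_\infty$. Each $Z_n$ is null for all $S$-invariant probability measures. Every invariant measure $\mu$ on $X$ satisfies $\mu(X)\le2\mu(K)$, and $\pi_*$ is a bijection between the invariant probability measures of $S$ and those of $\theta$.
\end{Lem}

\begin{proof}
The range of $\pi$ is compact and dense. By continuity, if $y\in Y$ and $y_i\in U_j$, then $y_{i+j}=\theta^jy_i$. So $\pi$ is one-to-one over $X_\infty$, and every $y_i\in X$ belongs to a block of $y$ which lists its whole orbit. These blocks are infinite, and one of any two consecutive coordinates of $y$ lies in $K$. Hence $y$ is either a single block, or two blocks separated by at most one coordinate. In particular, each $S$-orbit visits $Z_n$ only finitely often, and $Z_n$ is null by Poincar\'e recurrence.

Every nonempty open subset of $Y$ contains $\pi^{-1}(O)$ for some nonempty open $O\subseteq X$, and every block enters $O$. So $S$ is minimal, and $Y$ is clearly infinite.

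Finally, invariant measures on $X$ are carried by $X_\infty\subseteq K\cup\theta^{-1}(K\cap V)$, by Lemma~\ref{l:count}(3). Those on $Y$ are carried by $\pi^{-1}(X_\infty)$, where $\pi$ is a Borel conjugacy.
\end{proof}

Let $D=C(Y)\rtimes_S\Z$, with canonical unitary $u$. We regard functions on $X^+$ as functions on $Y$ through $\pi$. Sending $a\in C_c(R)$ to $\sum_ju^ja_j$, where $a_j(x)=a(\theta^jx,x)$, embeds $A$ in $D$. By Lemma~\ref{l:Y}, the tracial states of $D$ restrict to a compact base for the traces of $A$.

Let $D_0\subseteq D$ be the dense subalgebra of finite sums $\sum_ju^jf_j$ in which each $f_j$ depends on finitely many coordinates. For $x\in M_p(D_0)$ and all large $n$,
\begin{equation}\label{e:large}
xf\in M_p(A)\qquad\text{for all }f\in C_c(X_n).
\end{equation}
Thus $A$ behaves like a large subalgebra of $D$ in the sense of Phillips, and the proof of (2) below follows \cite{Phi}.

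\begin{Prop}\label{p:transfer}
\mbox{}
\begin{enumerate}
\item If $\mdim(S,1)<m$, then for every admissible cover $\mathcal W$ of $X$ there is $\psi\prec\mathcal W$ with $\mu(\ord_\psi)<m$ for all invariant probability measures $\mu$.
\item Let $r>0$. Suppose that $a\precsim b$ whenever $a,b\in M_\infty(A)_+$ and $d_\mu(a)+r\le d_\mu(b)$ for all invariant probability measures $\mu$. Then $\rc(D,1)\le r$.
\item $A$ has property $\Gamma$.
\end{enumerate}
\end{Prop}

\begin{proof}
We identify the invariant probability measures on $Y$ and on $X$. They form a compact set $M$ of measures on $X^+$.

(1) Shrink $W_1,\dots,W_N$ to be relatively compact. If $X$ is not compact, add the point at infinity to $W_0$. Take a partition of unity $\psi'\prec\pi^{-1}\mathcal W$ on $Y$ with $\mu(\ord_{\psi'})<m$ on $M$. The compact sets $F_i=\pi(\supp\psi'_i)\subseteq W_i$ cover $X^+$. Since $\pi$ is one-to-one almost everywhere, $\sum_i\mu(F_i)-1<m$ on $M$. By compactness of $M$ and upper semicontinuity, this remains true for small closed neighbourhoods of the $F_i$. Take $\psi$ subordinate to their interiors.

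(2) Let $r<r'<r''$, and let $a,b\in M_p(D)_+$ satisfy $d_\mu(a)+r''\le d_\mu(b)$ on $M$. Given $\varepsilon>0$, choose $\delta\in(0,\varepsilon)$ such that
\[d_\mu((a-\varepsilon)_+)+r'<d_\mu((b-2\delta)_+)\qquad(\mu\in M).\]
Take $x,y\in M_p(D_0)$ with $\|x^*x-(a-\varepsilon)_+\|<\delta$ and $\|y^*y-b\|<\delta$, and take $n$ as in \eqref{e:large} for both. The measures in $M$ have no atoms, so there is a nonzero $c\in C_c(X)_+$ with $d_\mu(c)<(r'-r)/2$ on $M$.

Choose $p$ disjoint nonempty open subsets of $\{c>0\}\subseteq Y$. The system $(Y,S)$ has dynamical comparison \cite[Theorem~A]{Nar}, so the closed null set $Z_n$ is subequivalent to each of them. The same is then true of a closed neighbourhood of $Z_n$. Take $f\in C_c(X_n,[0,1])$ equal to $1$ outside this neighbourhood. Then $g=(1-f^2)\otimes1_p$ satisfies $g\precsim c$ in $D$, by \cite[Lemma~12.3]{Ker}.

Put $a_1=(fx^*xf-\delta)_+$ and $b_1=(fy^*yf-\delta)_+$. These lie in $M_p(A)$. Since $xx^*=xf^2x^*+xgx^*$, and likewise for $y$, Proposition~\ref{p:cuntz} gives
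\begin{gather*}
a_1\precsim(a-\varepsilon)_+,\qquad(a-3\varepsilon)_+\precsim a_1\oplus c,\\
b_1\precsim b,\qquad(b-2\delta)_+\precsim b_1\oplus c.
\end{gather*}
The first and last of these imply $d_\mu(a_1\oplus c)+r\le d_\mu(b_1)$ on $M$. Hence $(a-3\varepsilon)_+\precsim a_1\oplus c\precsim b_1\precsim b$. As $\varepsilon$ and $r''$ were arbitrary, $\rc(D,1)\le r$.

(3) Fix $n,l\ge1$. Since $Z_{n+l}$ is closed and null, there is $f_0\in C_c(X_{n+l},[0,1])$ with $\mu(1-f_0)<1/l$ on $M$. The function $f=\frac1l\sum_{0\le j<l}f_0\circ S^j$ belongs to $C_c(X_n)$. It satisfies $\mu(1-f)<1/l$ on $M$ and $\|[f,u]\|\le2/l$.

By Theorem~\ref{t:vac}, $D$ has sequences as in Definition~\ref{d:gamma}. We may take their terms of the form $x^*x$, with $x$ a contraction in $D_0$. Replace each $x^*x$ by $fx^*xf$, where $n$ is as in \eqref{e:large} and $l$ tends to infinity along the sequence. The new sequences lie in $A$, are still central, and satisfy the same tracial conditions.
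\end{proof}

\begin{Thm}\label{t:cpt}
If $X$ is compact, then $\rc(A,1)=\frac12\mdim(\theta,1)$. If $(X,\theta)$ is almost compact and $A$ has strict comparison, then $\mdim(\theta,\varphi)=0$.
\end{Thm}

\begin{proof}
For compact $X$, Proposition~\ref{p:transfer} and Theorems~\ref{t:class} and~\ref{t:rc} give
\[\mdim(\theta,1)\le\mdim(S,1)=2\rc(D,1)\le2\rc(A,1)\le\mdim(\theta,1).\]
In the second case $\rc(D,1)=0$, so $\mdim(S,1)=0$. The measures in $M_\varphi$ have bounded total mass by Lemma~\ref{l:Y}, and Proposition~\ref{p:transfer}(1) applies.
\end{proof}

\section{Circle extensions}\label{s:circle}

We return to an arbitrary non-classical system. The plan is to suspend it under a roof so low that long excursions take little time, and then to take the time-one map. Up to equivalence of groupoids, this amounts to forming a circle extension.

Write $\T=\R/\Z$. For a continuous $\rho\colon X\to(0,\infty)$, define a partial automorphism of $X'=X\times\T$ by
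\[\theta'(x,s)=(\theta x,s-\rho(x)).\]
Let $R'$ be its orbit relation and $A'$ its crossed product. Fix a compact set $K_1\subseteq X$ with nonempty interior.

\begin{Lem}\label{l:rho}
We can choose $\rho\le\frac14$ such that $\theta'$ is minimal and $\rho[I]\le\frac14$ for every finite orbit segment $I$ which misses $K_1$.
\end{Lem}

\begin{proof}
Extend $K_1$ to an exhaustion of $X$ by compact sets with $K_n\subseteq\operatorname{int}K_{n+1}$. By minimality and compactness, there is $N_n\ge1$ such that every point of $K_n$ is within $N_n$ steps of $K_1$, forwards or backwards. So a segment which misses $K_1$ has at most $2N_n$ points in $K_n$. Take a continuous $\rho_0\colon X\to(0,\frac14]$ with $\rho_0\le2^{-n-3}/N_{n+1}$ outside $K_n$, for all $n\ge1$. Then $\rho=t\rho_0$ satisfies both inequalities for every $t\in(0,1]$.

For minimality we use the usual argument for group extensions. Nonempty closed invariant subsets of $X'$ project onto $X$ and have compact fibres, so there is a minimal one, $Z$. Each rotation of $\T$ either preserves $Z$ or moves it off itself. Thus the fibres of $Z$ are cosets of a closed subgroup. If $Z\ne X'$, this subgroup has some finite order $k$. Then $F(x)=ks$, for $(x,s)\in Z$, defines a continuous map $X\to\T$ with $F\circ\theta=F-kt\rho_0$. It therefore suffices to show that the equation $F\circ\theta=F-\lambda\rho_0$ has a continuous solution $F_\lambda$ for only countably many real $\lambda$.

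Suppose that $0<|\lambda-\lambda'|\le1$. From one visit of an orbit to $K_1$ to the next, $F_\lambda-F_{\lambda'}$ moves in a fixed direction, by at most $\frac12$ and by at least $|\lambda-\lambda'|\min_{K_1}\rho_0$. So at some point of $K_1$ it has distance at least $\frac14$ from $0$. Since $C(K_1,\T)$ is separable, each unit interval contains only countably many such $\lambda$.
\end{proof}

We fix $\rho$ as in the lemma. Let $\Sigma$ be obtained from $\{(x,s):0\le s\le\rho(x)\}$ by deleting the points $(x,\rho(x))$ with $x\notin U$ and $(x,0)$ with $x\notin V$, and identifying $(x,\rho(x))$ with $(\theta x,0)$ for $x\in U$. After the deletion we are gluing two disjoint closed sets by a homeomorphism, so $\Sigma$ is locally compact, Hausdorff and second countable. It contains a closed copy of $U$, so it is not compact. Translation in $s$ defines a local flow on $\Sigma$. Let $\vartheta$ be its time-one map, which is a partial automorphism.

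\begin{Lem}\label{l:Sigma}
$(\Sigma,\vartheta)$ is an almost compact minimal system, and its crossed product is stably isomorphic to $A'$. If $\vartheta$ has the small boundary property, so does $\theta'$.
\end{Lem}

\begin{proof}
Let $P\subseteq X\times\R$ be the open set of pairs $(x,s)$ such that the flow starting at $(x,\rho(x)/2)$ is defined at time $s-\rho(x)/2$. Let $q(x,s)\in\Sigma$ be the point reached, and put $q'(x,s)=(x,s+\Z)$. Both $q\colon P\to\Sigma$ and $q'\colon P\to X'$ are surjective local homeomorphisms. For $q'$, surjectivity holds because every flow line has infinite length.

The orbit relations of $\vartheta$ and $\theta'$ pull back to the same \'etale relation on $P$. It is the one induced by the commuting maps $(x,s)\mapsto(\theta x,s-\rho(x))$ and $(x,s)\mapsto(x,s+1)$ of $X\times\R$. So the two groupoids are equivalent. Hence $\vartheta$ is minimal and the algebras are stably isomorphic \cite{MRW}. Invariant measures correspond to each other under the local homeomorphisms $q$ and $q'$, which gives the last statement.

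Choose a compact $C\subseteq U$ such that $\rho[I]\ge2$ for every $C$-run $I$ meeting $K_1$. Let $K\subseteq\Sigma$ be the compact set of points over $C\cap\theta(C)$. Consider two points of $\Sigma\setminus K$ on one flow line. They lie over points $x\le x'$ of one orbit, each of which is the first or the last point of its $C$-run. If no point of $K_1$ lies strictly between $x$ and $x'$, the flow time between our two points is at most $\frac34$. Otherwise the segment from $x$ to $x'$ contains a whole $C$-run meeting $K_1$, and the flow time is at least $\frac32$. It is never $1$, so $\vartheta$ is almost compact.
\end{proof}

To get back from $X'$ to $X$ we use sections which are equivariant on larger and larger parts of the domain. In the language of \cite{BS}, they show that $A\subseteq A'$ is sequentially split. Exhaust $U$ by increasing relatively compact open sets $\Omega_m$. By Lemma~\ref{l:sigma}, there are continuous functions $\sigma_m$ with $\sigma_m\circ\theta=\sigma_m-\rho$ on $\Omega_m$. Put $\iota_m(x)=(x,\sigma_m(x)+\Z)$, so that $\iota_m\theta=\theta'\iota_m$ on $\Omega_m$.

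We regard $\varphi$ as a function on $X'$, and write $M'_\varphi$ for the corresponding set of $\theta'$-invariant measures. If $\mu_m\in M_\varphi$, the measures $(\iota_m)_*\mu_m$ are uniformly bounded on compact sets, and their vague limit points lie in $M'_\varphi$. Hence, for $h$ bounded, upper semicontinuous and compactly supported on $X'$,
\begin{equation}\label{e:sec}
\limsup_m\ \sup_{\mu\in M_\varphi}\mu(h\circ\iota_m)\le\sup_{\mu'\in M'_\varphi}\mu'(h).
\end{equation}

The function $z(x,s)=e^{2\pi is}$ is a unitary multiplier of $A'$. Conjugation by $z$ multiplies a kernel on $R'$ by a unimodular function which does not depend on $s$. It therefore restricts to an automorphism $\alpha$ of $A\subseteq A'$, and $A'$ is a quotient of $A\rtimes_\alpha\Z$.

\begin{Prop}\label{p:back}
$\mdim(\theta,\varphi)\le\mdim(\theta',\varphi)$, and $\alpha$ has equivariant property $\Gamma$.
\end{Prop}

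\begin{proof}
If $\psi\prec(W_i\times\T)_i$, then $\psi\circ\iota_m\prec\mathcal W$ and $\ord_{\psi\circ\iota_m}\le\ord_\psi\circ\,\iota_m$. The first claim now follows from \eqref{e:sec}.

Let $A'_m\subseteq A'$ be the crossed product by $\theta'|_{\Omega_m\times\T}$. The set $\iota_m(X)$ is closed and invariant for this restriction. Restricting kernels to it gives a $*$-homomorphism $\kappa_m\colon A'_m\to A_{\Omega_m}$. Each $y\in C_c(R')$ lies in $A'_m$ for large $m$, and then
\[\kappa_m(zyz^*)=\alpha(\kappa_m(y)),\qquad E(\kappa_m(y))=E(y)\circ\iota_m.\]
Also $\kappa_m(a)=a$ for $a\in C_c(R)$ and large $m$.

By Lemma~\ref{l:Sigma} and Proposition~\ref{p:transfer}(3), $A'$ has property $\Gamma$. Let $p_{i,n}\in C_c(R')$ be as in Definition~\ref{d:gamma}, for the base $M'_\varphi$. For $a\in A'$ we have
\[\|(zp_{i,n}z^*-p_{i,n})a\|\le\|[p_{i,n},z^*a]\|+\|[p_{i,n},a]\|\to0.\]
Put $q_{i,n}=\kappa_{m_n}(p_{i,n})$, where $m_n$ grows quickly. These positive contractions form central sequences in $A$, and $\|(\alpha(q_{i,n})-q_{i,n})a\|\to0$ for all $a\in A$.

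By Remark~\ref{r:ped}, it suffices to check the tracial conditions for countably many $a\in C_c(R)$. Apply \eqref{e:sec} to the real and imaginary parts of
\[\pm E\big(ap_{i,n}-\tfrac1ka\big)\qquad\text{and}\qquad\pm E\big(ap_{i,n}p_{j,n}-\tfrac{\delta_{ij}}ka\big),\]
for the first $n$ of these elements $a$. Choose $m_n$ so large that the resulting inequalities hold at $m=m_n$ up to $1/n$. Then the $q_{i,n}$ satisfy the tracial conditions on $M_\varphi$.
\end{proof}

\begin{Thm}\label{t:conv}
If $A$ is $\cZ$-stable, then $\mdim(\theta,\varphi)=0$.
\end{Thm}

\begin{proof}
By Proposition~\ref{p:back} and Theorem~\ref{t:sw}, $A\rtimes_\alpha\Z$ is $\cZ$-stable. Hence so are its quotient $A'$ and, by Lemma~\ref{l:Sigma}, the algebra $C_0(\Sigma)\rtimes_\vartheta\Z$. The latter then has strict comparison, so $\varthe$ has mean dimension zero by Theorem~\ref{t:cpt}. By Proposition~\ref{p:sbp} and Lemma~\ref{l:Sigma}, $\theta'$ has the small boundary property, and so $\mdim(\theta',\varphi)=0$. Proposition~\ref{p:back} finishes the proof.
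\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The classical case is Theorem~\ref{t:class}. In that case the inequality for general $\varphi$ follows by restricting $\theta$ to the complement of one point. This gives a non-classical minimal system with the same invariant measures,\footnote{Explicitly, its crossed product is a stably large subalgebra of $A$, so the two algebras have the same traces and the same purely positive Cuntz classes \cite{Phi}. These determine $\rc(\,\cdot\,,\varphi)$.} to which Theorem~\ref{t:rc} applies.

For non-classical systems, (1)$\Leftrightarrow$(2) is Proposition~\ref{p:sbp}. The implications (1)$\Rightarrow$(3)$\Rightarrow$(4)$\Rightarrow$(1) are Theorems~\ref{t:rc}, \ref{t:Z} and~\ref{t:conv}. The statements on nuclear dimension come from Theorem~\ref{t:reg}(2), and those on the radius of comparison from Theorems~\ref{t:rc} and~\ref{t:cpt}.
\end{proof}

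We finish by showing that the mean dimension of the one-point compactification cannot replace $\mdim(\theta,\varphi)$. The construction is the skyscraper used for locally compact Cantor systems in \cite{Dan}.

\begin{Exl}\label{ex}
There is a minimal homeomorphism $h$ of a non-compact space $X$ such that $C_0(X)\rtimes_h\Z$ is not $\cZ$-stable, although the extension of $h$ to $X^+$ has zero entropy and zero mean dimension.

Start with a classical system $(Y,S)$ of positive mean dimension \cite{LW}. We may assume that there is a factor map $\chi$ from $Y$ onto an odometer $Z$. Indeed, either every $\Z/p$ with $p$ prime is a factor of $Y$, or the product of $Y$ with some $p$-adic odometer is minimal. Fix $z_0\in Z$, and let $\theta$ be the restriction of $S$ to $Y\setminus\chi^{-1}(z_0)$. Each $S$-orbit meets $\chi^{-1}(z_0)$ at most once, so $\theta$ is a minimal partial automorphism of $Y$. By Lemma~\ref{l:count}(3) it has the same invariant measures as $S$. Thus $\mdim(\theta,1)>0$, and $C(Y)\rtimes_\theta\Z$ is not $\cZ$-stable.

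Choose a continuous $n\colon Z\to\{1,2,\dots,\infty\}$ which is infinite only at $z_0$ and is not integrable for Haar measure. Put $\ell=n\circ\chi$ and
\[X=\{(y,j)\in Y\times\Z:-\ell(S^{-1}y)\le j\le\ell(y)\}.\]
Define $h(y,j)=(y,j+1)$ if $j<\ell(y)$, and $h(y,j)=(Sy,-j)$ if $j=\ell(y)$. Then $X$ is clopen in $Y\times\Z$ and $h$ is a homeomorphism. Every orbit meets the compact open set $Y\times\{0\}$, and the first return map is $\theta$. So $h$ is minimal, and $C(Y)\rtimes_\theta\Z$ is a full corner of $C_0(X)\rtimes_h\Z$. The latter algebra is therefore not $\cZ$-stable.

A nonzero $h$-invariant measure restricts to a nonzero $S$-invariant measure $\mu$ on $Y\times\{0\}$, and its total mass is at least $\mu(\ell)=\infty$. So the only invariant probability measure on $X^+$ is the point mass at infinity. The entropy is then zero, and so is the mean dimension \cite{LW}.
\end{Exl}

\begin{thebibliography}{99}
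\bibitem{BS} S. Barlak and G. Szab\'o, \emph{Sequentially split $*$-homomorphisms between $C^*$-algebras}, Internat. J. Math. 27 (2016).
\bibitem{BRTTW} B. Blackadar, L. Robert, A. Tikuisis, A. Toms and W. Winter, \emph{An algebraic approach to the radius of comparison}, Trans. Amer. Math. Soc. 364 (2012).
\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.
\bibitem{CE1} J. Castillejos and S. Evington, \emph{Nuclear dimension of simple stably projectionless $C^*$-algebras}, Anal. PDE 13 (2020).
\bibitem{CE2} J. Castillejos and S. Evington, \emph{Stabilising uniform property $\Gamma$}, Proc. Amer. Math. Soc. 149 (2021).
\bibitem{CETWW} J. Castillejos, S. Evington, A. Tikuisis, S. White and W. Winter, \emph{Nuclear dimension of simple $C^*$-algebras}, Invent. Math. 224 (2021).
\bibitem{Dan} A. Danilenko, \emph{Strong orbit equivalence of locally compact Cantor minimal systems}, Internat. J. Math. 12 (2001).
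\bibitem{EN} G. A. Elliott and Z. Niu, \emph{The $C^*$-algebra of a minimal homeomorphism of zero mean dimension}, Duke Math. J. 166 (2017).
\bibitem{ERS} G. A. Elliott, L. Robert and L. Santiago, \emph{The cone of lower semicontinuous traces on a $C^*$-algebra}, Amer. J. Math. 133 (2011).
\bibitem{Ex} R. Exel, \emph{Partial Dynamical Systems, Fell Bundles and Applications}, Amer. Math. Soc., 2017.
\bibitem{Gef} S. Geffen, \emph{Nuclear dimension of crossed products associated to partial dynamical systems}, arXiv preprint, 2020.
\bibitem{GK} J. Giol and D. Kerr, \emph{Subshifts and perforation}, J. Reine Angew. Math. 639 (2010).
\bibitem{GL} Y. Gutman and C. Liu, \emph{Generic sharp shift embedding for amenable group actions with the uniform Rokhlin property and comparison}, arXiv:2609.31735.
\bibitem{HW} I. Hirshberg and J. Wu, \emph{The nuclear dimension of $C^*$-algebras associated to homeomorphisms}, Adv. Math. 304 (2017).
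\bibitem{Ker} D. Kerr, \emph{Dimension, comparison, and almost finiteness}, J. Eur. Math. Soc. 22 (2020).
\bibitem{KR} E. Kirchberg and M. R{\o}rdam, \emph{Central sequence $C^*$-algebras and tensorial absorption of the Jiang--Su algebra}, J. Reine Angew. Math. 695 (2014).
\bibitem{Lin} E. Lindenstrauss, \emph{Mean dimension, small entropy factors and an embedding theorem}, Publ. Math. IH\'ES 89 (1999).
\bibitem{LW} E. Lindenstrauss and B. Weiss, \emph{Mean topological dimension}, Israel J. Math. 115 (2000).
\bibitem{Mey} T. Meyerovitch, \emph{A new notion of dimension for dynamical systems and shift embeddability}, arXiv:2601.13161.
\bibitem{MRW} P. Muhly, J. Renault and D. Williams, \emph{Equivalence and isomorphism for groupoid $C^*$-algebras}, J. Operator Theory 17 (1987).
\bibitem{Nar} P. Naryshkin, \emph{Polynomial growth, comparison, and the small boundary property}, Adv. Math. 406 (2022).
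\bibitem{NW} P. W. Ng and W. Winter, \emph{A note on subhomogeneous $C^*$-algebras}, C. R. Math. Acad. Sci. Soc. R. Can. 28 (2006).
\bibitem{Niu} Z. Niu, \emph{Comparison radius and mean topological dimension: Rokhlin property, comparison of open sets, and subhomogeneous $C^*$-algebras}, J. Anal. Math. 146 (2022).
\bibitem{OAI} OpenAI, \emph{Radius of comparison equals half the mean dimension}, preprint, September 2026, github.com/openai/math.
\bibitem{Phi} N. C. Phillips, \emph{Large subalgebras}, arXiv:1408.5546.
\bibitem{RT} L. Robert and A. Tikuisis, \emph{Nuclear dimension and $\mathcal Z$-stability of non-simple $C^*$-algebras}, Trans. Amer. Math. Soc. 369 (2017).
\bibitem{Ror} M. R{\o}rdam, \emph{The stable and the real rank of $\mathcal Z$-absorbing $C^*$-algebras}, Internat. J. Math. 15 (2004).
\bibitem{SW} G. Szab\'o and L. Wouters, \emph{Equivariant property Gamma and the tracial local-to-global principle for $C^*$-dynamics}, Anal. PDE 18 (2025).
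\bibitem{Tik} A. Tikuisis, \emph{Nuclear dimension, $\mathcal Z$-stability, and algebraic simplicity for stably projectionless $C^*$-algebras}, Math. Ann. 358 (2014).
\bibitem{Tom} A. Toms, \emph{Comparison theory and smooth minimal $C^*$-dynamics}, Comm. Math. Phys. 289 (2009).
\bibitem{TW} A. Toms and W. Winter, \emph{Minimal dynamics and $K$-theoretic rigidity: Elliott's conjecture}, Geom. Funct. Anal. 23 (2013).
\bibitem{Vac} A. Vaccaro, \emph{Stable rank one, tracial local homogeneity and uniform property $\Gamma$}, arXiv:2604.24682.
\end{thebibliography}

\end{document}
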